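# A short proof of the 4n/3 − 2 bound for tours in cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyd, Sitters, van der Ster and Stougie proved that every simple bridgeless cubic graph on $n\ge 6$ vertices has a spanning closed walk of length at most $4n/3-2$. We give a short, self-contained proof. It is one induction, which deletes a vertex and builds two walks at once. It uses no matchings, polyhedra or reducible configurations. The same induction proves the stronger bound $(5n+n_2)/4-1$ of Wigal, Yoo and Yu for subcubic graphs, and it gives a quadratic-time algorithm.

## 1. Introduction

All graphs are finite and simple. *Subcubic* means that all degrees are at most 3. *Bridgeless* means connected and without a bridge, so a single vertex is bridgeless. A walk is *spanning* if it visits every vertex, and its *length* is its number of steps. A *tour* is a closed spanning walk, and $\tau(G)$ is the minimum length of a tour of $G$. This is the optimum of the travelling salesman problem in the shortest-path metric of $G$.

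Our aim is to prove the main theorem of [1].

**Theorem 1** (Boyd, Sitters, van der Ster, Stougie). *Every bridgeless cubic graph $G$ with $n\ge 6$ vertices has $\tau(G)\le 4n/3-2$.*

On the way we prove the main bound of [8].

**Theorem 2** (Wigal, Yoo, Yu). *Every bridgeless subcubic graph $G$ with $n\ge 3$ vertices, $n_2$ of them of degree 2, has $\tau(G)\le (5n+n_2)/4-1$.*

### Previous work

The proof in [1] uses Edmonds' perfect matching polytope to obtain a distribution on 2-factors. It removes certain subgraphs, merges cycles by two local operations, and analyses the 4-cycles and 5-cycles case by case. The resulting algorithm takes $O(n^6)$ time.

Mömke and Svensson [6] gave an elegant proof of the bound $4n/3-2/3$ for bridgeless subcubic graphs, also using Edmonds' theorem. This does not give Theorem 1. On the Petersen graph their method produces a tour of length 12, while Theorem 1 requires 11 (see [1]).

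The coefficient $4/3$ for cubic graphs was later lowered:

- to $4/3-1/61236$ by Correa, Larré and Soto [4];
- to $4/3-1/8754$ by van Zuylen [7];
- to $13/10$ by Candráková and Lukoťka [2];
- to $9/7$ by Dvořák, Král' and Mohar [5], who also conjectured Theorem 2 and showed that it would be tight.

Wigal, Yoo and Yu [8] proved Theorem 2, with an $O(n^2)$ algorithm. Their proof avoids matchings. It is a simultaneous induction on four statements about covers by cycles and isolated vertices [8, Theorem 2.4]. Three of these statements describe the structure of extremal or nearly extremal graphs, in terms of several kinds of "$\theta$-chains".

### What is new

The contribution is the proof, not the bounds. From [8] we take the idea of splitting a graph into a chain of pieces and averaging two ways of covering each piece. The inequalities in Lemma 3 below also occur there in other notation, as the inequality in (T1), as (T4), and as Lemma 3.2 of the arXiv version. In [8] they are established together with the structural classification. For instance, Lemma 3.2 is deduced from the description of equality in (T1).

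We show that these inequalities, read as one statement about two walks with a common start, **are inductive on their own**. No classification is needed, and neither are cycle covers. What remains is an induction of about one page, with three cases given by the positions of the two endpoints. We do not recover the description of the extremal graphs in [8]. No result from the literature is used in the proofs of Theorems 1 and 2.

## 2. Chains

For a connected graph $H$, let $w_H(u,v)$ be the minimum length of a spanning walk from $u$ to $v$. Thus $w_H(u,v)=w_H(v,u)$, and $w_H(u,u)=\tau(H)$ for every $u$. Put
$$f(H)=4|V(H)|-|E(H)|-4 .$$

Let $G$ be bridgeless and subcubic. Obtain $H$ from $G$ by deleting either an edge $ab$, or a vertex of degree 2 with neighbours $a$ and $b$. Since $G$ is simple, $a\ne b$. Since $G$ is bridgeless, $H$ is connected and every bridge of $H$ separates $a$ from $b$.

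Hence $H$ is a *chain*. That is, it consists of disjoint bridgeless *pieces* $B_1,\dots,B_k$, where $k\ge1$, joined by the bridges $b_1a_2,\dots,b_{k-1}a_k$. Here $a_\ell,b_\ell\in V(B_\ell)$, $a_1=a$ and $b_k=b$. We may *reverse* the chain, which exchanges the roles of $a$ and $b$.

In a piece with more than one vertex, every vertex has degree at least 2, so it meets at most one further edge of $G$. This gives:

> **(P)** If $B_\ell$ is not a single vertex, then $a_\ell$ and $b_\ell$ are distinct, and they have degree 2 in $B_\ell$ and degree 3 in $G$. Every other vertex of $B_\ell$ has the same degree in $B_\ell$ as in $G$.

For each piece define
$$s_\ell(u,v)=1+w_{B_\ell}(u,v),\qquad p_\ell=s_\ell(a_\ell,b_\ell),\qquad r_\ell=2+\tau(B_\ell),\qquad c_\ell=f(B_\ell)+3 .$$
So $s_\ell(u,v)$ is the cost of stepping into $B_\ell$ at $u$, covering it, and stopping at $v$. The number $p_\ell$ is the cost of *passing through* the piece. The number $r_\ell$ is the cost of a *round trip*: step in, cover the piece, and step back along the same edge. We regard $c_\ell$ as the budget of the piece for two walks. Since $H$ has $k-1$ bridges,
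$$\sum_{\ell=1}^k c_\ell=4|V(H)|-\bigl(|E(H)|-(k-1)\bigr)-k=f(H)+3. \tag{1}$$

## 3. Two walks from one vertex

**Lemma 3.** *Let $G$ be a bridgeless subcubic graph, and let $x,y,z$ be vertices of degree 2, not all equal. Then*
$$w_G(x,y)+w_G(x,z)\le f(G).$$
*If $x,y,z$ are pairwise distinct, then the sum is at most $f(G)-1$.*

**Proof.** We use induction on $|V(G)|$. Let $W=w_G(x,y)+w_G(x,z)$, and write $G-x$ as a chain $B_1,\dots,B_k$. Since $f(G-x)=f(G)-2$, equation (1) gives
$$\sum_\ell c_\ell=f(G)+1 .$$

*Bounds inside a piece.* Let $u,v,v'$ be vertices of $B_\ell$ taken from $\{a_\ell,b_\ell,y,z\}$. Then
$$
s_\ell(u,v)+s_\ell(u,v')\le
\begin{cases}
c_\ell-1 & \text{if $u,v,v'$ are not all equal, or $B_\ell$ is a single vertex,}\\
c_\ell-2 & \text{if $u,v,v'$ are pairwise distinct.}
\end{cases} \tag{2}
$$
For a single vertex this reads $1+1\le 3-1$. For a larger piece it is the induction hypothesis, which applies by (P). In a larger piece, (P) also shows that $a_\ell$ and $b_\ell$ differ from each other and from $y$ and $z$. So the first line of (2) applies to every triple used below. The triples $(a_\ell,b_\ell,b_\ell)$ and $(a_\ell,b_\ell,a_\ell)$ give
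$$2p_\ell\le c_\ell-1,\qquad p_\ell+r_\ell\le c_\ell . \tag{3}$$

*Two routes.* Let $v\in V(B_j)$. The *forward* route from $x$ to $v$ enters the chain at $a_1$, passes through $B_1,\dots,B_{j-1}$, and follows a spanning walk of $B_j$ from $a_j$ to $v$. On first reaching $b_j$, it makes a closed detour that covers $B_{j+1},\dots,B_k$ by nested round trips. The *backward* route is its mirror image, entering the chain at $b_k$. Both are spanning walks of $G$, so
$$w_G(x,v)\le \sum_{\ell<j}p_\ell+s_j(a_j,v)+\sum_{\ell>j}r_\ell , \tag{F}$$
$$w_G(x,v)\le \sum_{\ell<j}r_\ell+s_j(b_j,v)+\sum_{\ell>j}p_\ell . \tag{B}$$

Up to exchanging $y$ and $z$, there are three cases.

**Case 1: $y$ and $z$ lie in the same piece $B_j$.** By (3), the terms with $\ell\neq j$ in (F) and (B) together total at most $\sum_{\ell\ne j}c_\ell$. Reversing the chain if necessary, assume that those in (F) total at most half of this. Use (F) for both $y$ and $z$. By (2),
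$$W\le\sum_{\ell\ne j}c_\ell+s_j(a_j,y)+s_j(a_j,z)\le\sum_\ell c_\ell-1=f(G).$$
If $y\ne z$, then $a_j,y,z$ are pairwise distinct, and (2) improves the bound to $f(G)-1$.

**Case 2: $y\in V(B_i)$ and $z\in V(B_j)$ with $i<j$.** Use (B) for $y$ and (F) for $z$. By (2) and (3), the pieces contribute as follows.

| piece | walk to $y$ | walk to $z$ | sum is at most |
|---|---|---|---|
| $\ell<i$ | $r_\ell$ | $p_\ell$ | $c_\ell$ |
| $\ell=i$ | $s_i(b_i,y)$ | $s_i(b_i,a_i)$ | $c_i-1$ |
| $i<\ell<j$ | $p_\ell$ | $p_\ell$ | $c_\ell-1$ |
| $\ell=j$ | $s_j(a_j,b_j)$ | $s_j(a_j,z)$ | $c_j-1$ |
| $\ell>j$ | $p_\ell$ | $r_\ell$ | $c_\ell$ |

Hence $W\le\sum_\ell c_\ell-2=f(G)-1$.

**Case 3: $y=x$ and $z\in V(B_j)$.** Passing through all the pieces and returning to $x$ gives $w_G(x,x)\le 1+\sum_\ell p_\ell$. Use (F) for $z$. By (2) and (3),
$$W\le 1+\sum_{\ell<j}2p_\ell+\bigl[s_j(a_j,b_j)+s_j(a_j,z)\bigr]+\sum_{\ell>j}(p_\ell+r_\ell)\le f(G)+2-j .$$
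If $k\ge2$, we may orient the chain so that $j\ge2$, and then $W\le f(G)$. If $k=1$, then $B_1$ contains both neighbours of $x$, so it is not a single vertex. Then $a_1,b_1,z$ are pairwise distinct, and (2) gives $W\le 1+(c_1-2)=f(G)$. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** Delete any edge $ab$ and write $G-ab$ as a chain. Passing through all the pieces, with $ba$ as the first step, gives a tour of length $\sum_\ell p_\ell$. Touring every piece and using each of the $k-1$ bridges twice gives a tour of length $\sum_\ell r_\ell-2$.

As in (3), we have $p_\ell+r_\ell\le c_\ell$. This is trivial for a single vertex, and otherwise it follows from (P) and Lemma 3. By (1),
$$2\tau(G)\le\sum_\ell c_\ell-2=f(G-ab)+1=4n-|E(G)|-2 .$$
Substituting $|E(G)|=(3n-n_2)/2$ gives the theorem. ∎

**Proof of Theorem 1.** By Theorem 2, $\tau(G)\le\lfloor 5n/4\rfloor-1$. This is at most $4n/3-2$ for $n\ge12$. It is also small enough for $n=6$ and $n=10$, where it equals 6 and 11. Since $n$ is even, only $n=8$ remains. There we must turn a tour of length 9 into a Hamilton cycle, which we do by the familiar successor argument (as in [3]).

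A tour of length 9 visits one vertex twice and the others once. It splits at the repeated vertex into two closed walks. These cannot both be cycles, because the degree is 3. So one has length 2 and the other is a 7-cycle $C$.

Let $v$ be the vertex outside $C$. Orient $C$, and write $t^+$ for the successor of $t$. The four vertices of $\{v\}\cup\{t^+:t\in N(v)\}$ are not independent. Otherwise each of the 12 edges would have exactly one end among them, and $G$ would be bipartite although it contains $C$. So one of the following holds.

- There is an edge $vt^+$ with $t\in N(v)$. Insert $v$ into $C$ between $t$ and $t^+$.
- There is an edge $t^+u^+$ with $t,u\in N(v)$. Go from $v$ to $t$, backwards along $C$ to $u^+$, across to $t^+$, forwards along $C$ to $u$, and back to $v$.

Either way we obtain a Hamilton cycle, so $\tau(G)=8\le 4\cdot 8/3-2$. ∎

## 5. The algorithm

**Corollary 4.** *Tours meeting the bounds of Theorems 1 and 2 can be found in $O(n^2)$ time.*

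**Proof.** The proof of Lemma 3 does not need the walks inside the pieces to be shortest. It needs only pairs of walks satisfying (2), and in each case it uses (2) for exactly one triple per piece. So we make one recursive call for each piece with more than one vertex. In Case 1 we first make the calls for $\ell\ne j$, orient the chain using the lengths returned, and then make the call for $B_j$.

Finding the bridges by depth-first search and splicing the walks takes linear time. The graphs at any one depth of the recursion are disjoint, and the depth is at most $n$. The total time is therefore $O(n^2)$. Theorem 2 needs one call per piece of $G-ab$, and the case $n=8$ takes constant time. ∎

Both the optimum and the value of the subtour elimination relaxation are at least $n$. So the two corollaries of Theorem 1 in [1] also follow. On bridgeless cubic graphs, graph-TSP has a polynomial-time $4/3$-approximation algorithm and integrality gap at most $4/3$. By Theorem 2, both statements hold with $5/4$.

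## References

1. S. Boyd, R. Sitters, S. van der Ster and L. Stougie, The traveling salesman problem on cubic and subcubic graphs, *Math. Program.* 144 (2014), 227–245. arXiv:1107.1052.
2. B. Candráková and R. Lukoťka, Cubic TSP – a 1.3-approximation, arXiv:1506.06369.
3. V. Chvátal and P. Erdős, A note on Hamiltonian circuits, *Discrete Math.* 2 (1972), 111–113.
4. J. Correa, O. Larré and J. A. Soto, TSP tours in cubic graphs: beyond 4/3, *SIAM J. Discrete Math.* 29 (2015), 915–939.
5. Z. Dvořák, D. Král' and B. Mohar, Graphic TSP in cubic graphs, *Proc. STACS 2017*. arXiv:1608.07568.
6. T. Mömke and O. Svensson, Approximating graphic TSP by matchings, *Proc. FOCS 2011*, 560–569.
7. A. van Zuylen, Improved approximations for cubic and cubic bipartite TSP, arXiv:1507.07121.
8. M. C. Wigal, Y. Yoo and X. Yu, Approximating TSP walks in subcubic graphs, *J. Combin. Theory Ser. B* 158 (2023), 70–104. Corrected version: arXiv:2112.06278.
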